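# Stripe mosaics, screening and extensive configurational entropy in a Coulomb frustrated magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Coulomb frustrated Ising ferromagnet, at half filling and without quenched disorder, has exponentially many long-lived metastable states. The proof uses no replicas and no closure approximation. It holds in the thermodynamic limit, for weak frustration, below a temperature that does not depend on the frustration. The states are mosaics of stripe domains with independent orientations. Their energy approaches that of the ground state as the domains grow. Macroscopically distinct states have a configurational entropy of exact order $V/l_m^3$, where $V$ is the volume and $l_m$ the stripe period. The escape rate per site is at most $\exp(-cJa/T)$, where $J$ is the exchange coupling and the pinning length $a$ grows exponentially in $1/T$ until it reaches a fraction of $l_m$.

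## I. Introduction

A short-range tendency to phase separate, opposed by Coulomb repulsion, produces stripes. This mechanism was proposed for doped Mott insulators [1], whose slow relaxation suggests that the same competition may also produce a glass. Schmalian and Wolynes [2] and Westfahl, Schmalian and Wolynes [3] made this idea quantitative. Their replica calculation, in the self-consistent screening approximation, gives exponentially many metastable states and a configurational entropy $S_c\sim V/l_m^3$. They interpreted the states as different packings of stripes and defects.

Later work has not settled whether these states exist in three dimensions. Dynamical mean field theory [4] and mode coupling theory [5] support them. Simulations of the lattice model show fragile relaxation [6], but simulations of a related continuum model are described well by Hartree theory, with no sign of arrest [7]. Related lattice models have a disorder-free glass transition in infinite dimensions [8]. On the rigorous side, lamellae were recently shown to be the ground states of the sharp-interface continuum model [9]. We know of no proof that the number of long-lived states grows exponentially with the volume.

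Here we give such a proof for the lattice version of the model. We use the restricted ensembles of Penrose and Lebowitz [10], which were applied to the Ising model in Ref. [11].

Our barriers come from the pinning of flat facets. Barriers linear in the facet size are familiar from Shore, Holzer and Sethna [12]. The absence of convex corners in frozen Ising states was pointed out in Ref. [13], and frozen networks of high genus were observed in Ref. [14]. Lifetime bounds for a family of Ising stripe states, exponential in the linear size of the system, were proved in Ref. [15].

Two further steps are needed here. An arbitrary arrangement of stripe domains must be pinned at small cost in energy. The Coulomb potential of the pattern and of its thermal defects must then be controlled uniformly in the volume.

Section II defines the model and states the results. Section III constructs the mosaics, and Section IV proves their stability. Section V contains conclusions and open questions. Two technical arguments are given in the appendices.

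## II. Model and Overview

We place spins $\sigma_x=\pm1$ on a periodic cubic lattice with $V=L^3$ sites. The Hamiltonian is

$$
{\cal H}=2J\,P(\sigma)+\frac Q2\langle\sigma,G\sigma\rangle,\qquad G=(L^{-2}-\Delta)^{-1}. \tag{1}
$$

Here $P$ counts the nearest-neighbor bonds with opposite spins, $\Delta$ is the lattice Laplacian, and $\langle f,g\rangle=\sum_xf_xg_x$. This is the Ising form of the model of Ref. [3]. The term $L^{-2}$ regularizes the zero mode: a net charge $q$ costs $Qq^2/2L$. At distances $1\ll|x|\ll L$ the interaction is the unscreened $Q/4\pi|x|$.

Perfect stripes of even width $h$ have energy per site $2J/h+Q(h^2+2)/24$ as $L\to\infty$. For small $Q$ the optimal width, period and energy are

$$
h_*=(24J/Q)^{1/3},\qquad l_m=2h_*,\qquad e_0=3J/h_* . \tag{2}
$$

The dynamics may be any continuous-time Markov process that obeys detailed balance at temperature $T=1/\beta$. Its moves are single spin flips, nearest-neighbor exchanges, or both, each with rate at most one.

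For a set $\Omega$ of configurations, let $\mu$ be the Gibbs measure conditioned on $\Omega$. The *escape rate per site* $\Gamma$ is $1/V$ times the $\mu$-averaged rate of moves that leave $\Omega$. The generator of the process killed on leaving $\Omega$ is self-adjoint with respect to $\mu$. Jensen's inequality therefore shows that a system prepared in $\mu$ remains in $\Omega$ up to time $t$ with probability at least $e^{-\Gamma Vt}$.

Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line. Our result is the following.

*There are absolute constants $c_0,c_1>0$ with this property. Let $M\ge1$ be an integer, and suppose that $T\le c_0J$ and $h_*\ge M^2/c_0$. Define*

$$
a=\left\lfloor\min\left\{\frac{c_1h_*}{M^2},\,e^{J/100T}\right\}\right\rfloor,\qquad D=2Mh+20a, \tag{3}
$$

*where $h$ is the multiple of $10a$ nearest to $h_*$. For every sufficiently large multiple $L$ of $8D$ there are disjoint sets $\Omega_\tau$, each containing a neutral configuration $\sigma^\tau$, such that:*

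*(i) The logarithm of the number of sets is*

$$
S_c=\frac{\ln6}{8}\,\frac{V}{D^3}. \tag{4}
$$

*(ii) The energies obey ${\cal H}(\sigma^\tau)\le(1+C/M)\,e_0V$, while the ground state energy is at least $(1-o(1))e_0V$ as $L\to\infty$.*

*(iii) Every sequence of moves that starts at $\sigma^\tau$ and leaves $\Omega_\tau$ raises the energy by at least $cJa$ on the way.*

*(iv) For every $\tau$, uniformly in $L$,*

$$
\Gamma\le e^{-cJa/T}. \tag{5}
$$

*(v) Any two configurations in the same $\Omega_\tau$ have overlap $V^{-1}\langle\sigma,\sigma'\rangle\ge1-4a^{-19}$.*

Statement (v) says that the autocorrelation stays near one for as long as the system remains in its state. The states are also amorphous. Apart from thin walls, which occupy a fraction $O(a/D)$ of the volume, their spin correlations averaged over $\tau$ vanish beyond a distance $8D$.

Equation (5) has two regimes. At fixed $Q$ and very low $T$ the barrier is proportional to $l_m$. At fixed $T$ and small $Q$ the bound on $1/\Gamma$ is doubly exponential in $1/T$.

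The power of $l_m$ in Eq. (4) is optimal. Call two configurations *macroscopically distinct* if they differ on at least $V/8$ sites. Section IV D shows that the largest family of macroscopically distinct metastable states with energy below $2e_0V$ has

$$
c\,V/l_m^3\le S_c\le C\,V/l_m^3 . \tag{6}
$$

This establishes the scaling law of Ref. [3] for the lattice model. Because $l_m\propto Q^{-1/3}$ at low temperatures, it reads $S_c\sim QV/J$ here, in place of $Q^{3/4}V$.

These results concern the existence, number and lifetime of metastable states. They do not locate a glass transition of the equilibrium liquid, and they do not cover the continuum theory.

We choose $c_1$ small first. We then choose $c_0$ so small that $a$ and $\beta J$ exceed any absolute constant required below. Distances are measured in the maximum norm, and we use the abbreviations

$$
N=\lfloor a^2/100\rfloor,\qquad R=\lceil\beta J\rceil a^7,\qquad \theta=\frac{J}{200a}. \tag{7}
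$$

## III. The Stripe Mosaic

Divide the lattice into cubic *cells* of side $a$, and group them into *bricks* of $5\times5\times5$ cells. Tile the lattice with cubic *domains* of side $D$. The outermost layer of bricks of a domain is its *skin*, and the next layer is its *shell*. The remaining cube, of side $2Mh$, is its *core*.

Number the horizontal layers of domains by $n$, and give them signs of period eight,

$$
(s_0,\dots,s_7)=(+,-,-,+,-,+,+,-).
$$

This is the beginning of the Prouhet-Thue-Morse sequence. A *column* consists of eight domains stacked vertically, with $n=8k,\dots,8k+7$. Each column receives an arbitrary label $(i,p)$, with $i\in\{1,2,3\}$ and $p=\pm1$. The list of all labels is $\tau$, so there are $6^{V/8D^3}$ choices.

In a domain of layer $n$ we give the skin the sign $s_n$ and the shell the sign $-s_n$. In the core we set

$$
\sigma_x=s_n\,p\;{\rm sgn}\cos\!\big[\pi(x_i+\tfrac12)/h\big],
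$$

with $x_i$ measured from the corner of the core. The core thus holds stripes with normal $i$, beginning and ending with a half stripe. Its stripes of sign $s_n$ are called *plates*. The union of shell and core is called the *box*, and we assign to it the normal $3$.

This pattern would erode at the corners and along the edges of the plates and boxes. We therefore pin each of these bodies with *posts*, which are straight rows of cells carrying the sign of the body. Along each edge of the body, select the two end cells and the middle cell of every brick. A post runs outward from each selected cell. Its direction is the lowest-numbered axis that differs both from the normal of the body and from the direction of the edge. For an end cell, only the first condition is imposed.

A post of a plate is five cells long, and crosses the shell to reach the skin. A post of a box is ten cells long, and crosses two skins to reach the corresponding cell of a horizontally adjacent box. The two boxes share that post. The resulting configuration is $\sigma^\tau$.

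Call a cell *anchored along an axis* if both of its neighbors along that axis have its sign. The stability proof uses four properties.

**(P1)** Every cell is anchored along some axis.

**(P2)** Among any 30 consecutive cells on an axis-parallel line, one is anchored along an axis transverse to the line.

**(P3)** The potential $v=QG\sigma^\tau$ obeys $|v|\le\theta/4$.

**(P4)** Let $x'=x+4D{\bf e}_3$ in layers $n\equiv0,\dots,3$, and $x'=x-4D{\bf e}_3$ in layers $n\equiv4,\dots,7$ (mod 8). Then $\sigma^\tau_{x'}=-\sigma^\tau_x$. Every bond between adjacent groups of four layers joins opposite spins.

The first two properties are proved in Appendix A. The fourth follows from $s_{n+4}=-s_n$, $s_3=-s_4$ and $s_7=-s_8$, since no post reaches the top or bottom surface of a layer.

To prove (P3), let $S$ be the vertical shift by $D$. The choice of signs gives

$$
\sigma^\tau=(1-S)(1-S^2)(1-S^4)f, \tag{8}
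$$

where $f$ is the restriction of $\sigma^\tau$ to the layers $n\equiv0$. In particular, $\sigma^\tau$ is neutral.

The one-dimensional lattice heat kernel is unimodal, with maximum at most $C(1+t)^{-1/2}$. Hence $(1-S^k)e^{t\Delta/3}$ has norm at most $\min(2,CD/\sqrt t)$ on bounded functions, for $k\le4$. Writing $G=\int_0^\infty e^{-t/L^2}e^{t\Delta}dt$, we obtain

$$
|v|\le Q\int_0^\infty\min\big(8,\,CD^3t^{-3/2}\big)\,dt\le CQD^2\le CM^2J/h . \tag{9}
$$

This is at most $\theta/4$ when $c_1$ is small.

We next bound the energy. The stripes contribute at most $V/h$ broken bonds. Each domain has $O(D^2)$ further broken bonds on its walls, and $O(MD/a)$ posts of area $O(a^2)$ each. Thus $P\le V/h+CV/D$.

Let $\sigma_c$ be the restriction of $\sigma^\tau$ to the cores. It is the divergence of a field $E$ which, in each core, is a triangular wave along the stripe normal and vanishes at both ends. Consequently

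$$
\langle\sigma_c,G\sigma_c\rangle\le\sum E^2\le V(h^2+2)/12 .
$$

The function $\sigma_c$ also has the form (8), so its potential is at most $CQD^2$. The walls contain at most $CVa/D$ sites, and therefore change the Coulomb energy by at most $CVQaD$. Altogether,

$$
\frac{{\cal H}(\sigma^\tau)}V\le\frac{2J}h+\frac{Q(h^2+2)}{24}+\frac{CJ}D+CQaD\le\Big(1+\frac CM\Big)e_0 . \tag{10}
$$

The lower bound in (ii) uses the following theorem of Reggiani [9]. On a three-dimensional torus, let a function take the values $\pm1$, and let its energy be a multiple of its interface area plus a Coulomb or Yukawa energy. If the optimal stripe width is finite, this energy is at least the volume times the energy density of optimal stripes.

Extend a lattice configuration to be constant on unit cubes. Its interface area is then $P$. Its continuum Yukawa energy, with screening length $L$, is at most the lattice one. Indeed, for $k$ in the Brillouin zone and every reciprocal vector $g$, we have $|k+g|^2\ge|k|^2\ge\sum_j2(1-\cos k_j)$, and the squared form factors of the unit cube sum to one over $g$. As $L\to\infty$ the optimal stripe energy density tends to $e_0$. This completes (ii).

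## IV. The Stripe Glass

### A. Defects in a pinned pattern

Fix $\tau$ and write

$$
\rho=\sigma-\sigma^\tau,\qquad u=QG\rho .
$$

A site is *flipped* if $\rho_x\ne0$. Let $\Omega_\tau$ consist of the configurations in which every cube of side $R$ contains at most $N$ flipped sites. Averaging over cubes bounds the flipped fraction by $N/R^3\le a^{-19}$, which proves (v). Different mosaics disagree on at least one whole cell, and $a^3>2N$. The sets $\Omega_\tau$ are therefore disjoint, which proves (i).

A *defect* is a nearest-neighbor connected component of $\{\rho=2\}$ or of $\{\rho=-2\}$. It lies within one phase of $\sigma^\tau$. It has at most $N$ sites, because any connected set of $N+1$ sites fits into a cube of side $R$.

Let $A(\gamma)$ be the increase of $P$ when the set $\gamma$ alone is flipped. We claim that every possible defect obeys

$$
A(\gamma)\ge2,\qquad|\gamma|\le16a\,A(\gamma), \tag{11}
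$$

and that at most $a^{10A}$ defects with a given value of $A$ contain a given site.

To see this, decompose $\gamma$ along each of the three axes into maximal straight *runs*. A run is *free* if neither end faces the opposite phase of $\sigma^\tau$, and *full* if both ends do. It is *long* if its length is at least $a$. Counting the bonds at the ends of runs gives

$$
A=2(n_{\rm free}-n_{\rm full}),\qquad n_{\rm full}\le n_{\rm long}\le3|\gamma|/a\le0.03\,a .
$$

For each site of $\gamma$, choose the run through it along an axis on which its cell is anchored. This is possible by (P1), and any such run is free or long. There are now two cases.

Suppose first that some run crosses an entire cell which is anchored transversely to it. The $a$ sites of the crossing lie on $a$ distinct transverse runs, each free or long. Hence $A\ge2(a-2n_{\rm long})\ge a$, and Eq. (11) follows from $|\gamma|\le a^2/100$. The number of chosen runs is at most $n_{\rm free}+n_{\rm long}\le A/2+2n_{\rm long}\le A$.

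Suppose instead that no run does so. Then no long run ends at the opposite phase. Its last cell would not be anchored along the run, and so would be anchored transversely. It follows that $n_{\rm full}=0$ and that all chosen runs are free. By (P2), every run is shorter than $31a$. Thus $\gamma$ is covered by at most $A/2$ runs of that length, which again gives Eq. (11).

In both cases $\gamma$ is a union of at most $A$ runs. Once one site of $\gamma$ is given, each run has at most $3N(2N+1)^3\le a^8$ possibilities. This proves the counting bound. Since $a\le e^{\beta J/100}$, it implies

$$
z\equiv\sup_x\sum_{\gamma\ni x}e^{-\beta JA(\gamma)/2}\le2e^{-0.8\beta J},\qquad R^3z\le a^{-50}. \tag{12}
$$

Now erase a family ${\cal F}$ of defects from $\sigma\in\Omega_\tau$. Call the result $\sigma^\circ$, its defect potential $u^\circ$, and the erased charge $\rho_{\cal F}$. Then $\sigma^\circ\in\Omega_\tau$, and

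$$
{\cal H}(\sigma)-{\cal H}(\sigma^\circ)\ge2J\sum_{\gamma\in{\cal F}}A(\gamma)+\langle\rho_{\cal F},v+u^\circ\rangle+\frac Q2\langle\rho_{\cal F},G\rho_{\cal F}\rangle . \tag{13}
$$

The reason is that another flipped site can touch a defect only across an interface of $\sigma^\tau$, and such a contact increases the area gained on erasure. Equality holds for a single defect that has no flipped neighbor. The last term is nonnegative.

If all defects are erased, then $u^\circ=0$. Equations (11) and (13), together with (P3), give

$$
{\cal H}(\sigma)-{\cal H}(\sigma^\tau)\ge\frac{J}{16a}\,\#\{x:\rho_x\ne0\}.
$$

A move changes at most two spins, so at least $N-1$ sites must be flipped before the system can leave $\Omega_\tau$. This proves (iii).

### B. Screening of thermal defects

At $T>0$ the defects have a finite density. Their potential $u$ then has no pointwise bound that is uniform in $L$, and a large potential could unpin the mosaic. We show that it is almost never large at a flipped site:

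$$
\big\langle\#\{x:\rho_x\neq0,\ |u_x|\ge4\theta\}\big\rangle_\mu\le CaV\,e^{-\beta Ja}. \tag{14}
$$

Rigorous treatments of Debye screening usually rely on a cluster expansion [16]. We use instead a comparison of pairs of configurations, in the spirit of concentration by exchangeable pairs [17]. Poisson's equation requires the charge to be positively correlated with the potential. The Boltzmann weight, however, favors moving a defect to its partner position, with reversed charge, whenever it sits in a large potential of its own sign. The two requirements are compatible only if large potentials are rare.

Let $\Delta_j$ be the second difference along axis $j$, and define

$$
K=K_1K_2K_3,\qquad K_j=(1-R^2\Delta_j)^{-1}.
$$

This is a symmetric averaging operator of range $R$. Set $\alpha=\beta Ja/\theta$ and $\eta=a^{-2}$, and introduce

$$
\bar u=Ku,\qquad\Phi=K\cosh(\alpha\bar u),\qquad\Psi=K\sinh(\alpha\bar u).
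$$

Poisson's equation reads $(L^{-2}-\Delta)\bar u=QK\rho$. With $w=e^{\alpha\bar u/2}$, summation by parts gives

$$
I\equiv\langle\rho,\Psi\rangle\ge\frac{2}{\alpha Q}\,{\cal E}\ge0,\qquad{\cal E}=\sum_{\rm bonds}\big[(\nabla w)^2+(\nabla w^{-1})^2\big]. \tag{15}
$$

Here we used $(x-y)(e^x-e^y)\ge4(e^{x/2}-e^{y/2})^2$.

Appendix B proves the following facts for every $\sigma\in\Omega_\tau$.

**(S1)** One has $|u-K\bar u|\le\theta/5$. Changing at most $27N$ spins changes $u$ by at most $\theta/10$, and changes $\Phi$ and $\Psi$ by $O(\eta)\Phi$. Also, $\Phi_x\le C\Phi_y$ when $|x-y|\le2R$.

**(S2)** The sites can be divided into regular and irregular ones, with

$$
\sum_{x\ {\rm irregular}}|\rho_x|\Phi_x\le C\eta I+2Ve^{2\alpha\theta}.
$$

**(S3)** If $x$ is regular and $\Psi_x\ge0$, then $\Psi_x$, $\Psi_{x'}$ and $\Phi_{x'}$ all equal $(1+O(\eta))\Phi_x$. Moreover, $u\ge1.3\,\theta$ within distance $N$ of $x$ or $x'$. The same holds with $\Psi$ and $u$ reversed in sign.

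Let $X_+$ and $X_-$ be the $\mu$-averages of the sums over $x$ of the positive and negative parts of $\rho_x\Psi_x$. Let $X$ be the average of $\sum_x|\rho_x|\Phi_x$, and let $B$ be the contribution of irregular sites to $X$. Since $X_+-X_-=\langle I\rangle_\mu\ge0$, facts (S2) and (S3) give

$$
X_-\le X_+,\qquad B\le C\eta X_++2Ve^{2\alpha\theta},\qquad X\le3X_++B. \tag{16}
$$

Consider a regular site $x$ that contributes to $X_+$. We take $\rho_x=2$ and $\Psi_x>0$, the other sign being identical. Let $\gamma$ be the defect containing $x$, and erase it to obtain $\sigma^\circ$.

By (P4), $\gamma$ lies within one group of four layers. Its partner $\gamma'$ is therefore a translate of $\gamma$ in the opposite phase. It has the same $A$ and the same Coulomb self-energy $E_\gamma\ge0$. By (S1) and (S3), $u^\circ\ge\theta$ on both sets. Equation (13) then gives

$$
{\cal H}(\sigma)-{\cal H}(\sigma^\circ)\ge2JA(\gamma)+\tfrac32\theta|\gamma|+E_\gamma . \tag{17}
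$$

First suppose that $\sigma^\circ$ has no flipped site within distance $R$ of $\gamma'$. Flipping $\gamma'$ produces a configuration $\sigma^*\in\Omega_\tau$. The new defect is negative, so

$$
{\cal H}(\sigma^*)-{\cal H}(\sigma^\circ)\le2JA(\gamma)-\tfrac32\theta|\gamma|+E_\gamma .
$$

For $\beta J\ge200$ it follows that

$$
\mu(\sigma)\le e^{-3\beta\theta}\mu(\sigma^*)\le(1-1/a)\,\mu(\sigma^*).
$$

The map $(\sigma,x)\mapsto(\sigma^*,x')$ is injective, since $\gamma'$ is the defect of $\sigma^*$ that contains $x'$. By (S1) and (S3), the value of $-\rho\Psi$ at $x'$ in $\sigma^*$ is at least $2(1-C\eta)$ times the value of $\Phi_x$ in $\sigma$. These terms therefore contribute at most $(1-1/a)(1+C\eta)X_-$ to $X_+$.

Otherwise, $\sigma^\circ$ has a flipped site $y$ with $|y-x'|\le2R$. The value of $\Phi_x$ in $\sigma$ is then at most $C$ times the value of $\Phi_y$ in $\sigma^\circ$. Equation (17) gives $\mu(\sigma)\le e^{-2\beta JA(\gamma)}\mu(\sigma^\circ)$. For fixed $\sigma^\circ$ and $y$, there are at most $CR^3$ choices of $x$, and the sum over $\gamma\ni x$ is at most $z$. By Eq. (12), these terms contribute at most $CR^3zX\le\eta X$.

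Adding the two cases and the irregular sites, we obtain

$$
X_+\le B+(1-1/a)(1+C\eta)X_-+\eta X .
$$

We insert Eq. (16) and use $\eta\ll1/a$. This yields $X_+\le CaVe^{2\alpha\theta}$, and hence

$$
X\le CaVe^{2\alpha\theta}. \tag{18}
$$

If $|u_x|\ge4\theta$, then $|K\bar u|\ge3\theta$ at $x$, and convexity gives $\Phi_x\ge\frac12e^{3\alpha\theta}$. Since $\alpha\theta=\beta Ja$, Eq. (18) implies Eq. (14).

### C. Escape from a metastable state

A move can leave $\Omega_\tau$ only if it touches a cube $W$ of side $R$ that already contains at least $N-1$ flipped sites. Let ${\cal F}$ be the family of defects that meet $W$. They lie in the concentric cube of side $3R$, so they contain at most $27N$ sites.

Suppose that $|u|<4\theta$ on all these sites. After erasure, $|u^\circ|\le5\theta$ there. Equations (11) and (13) then give

$$
{\cal H}(\sigma)-{\cal H}(\sigma^\circ)\ge(2J-168a\theta)\sum_{\gamma\in{\cal F}}A(\gamma)\ge J\sum_{\gamma\in{\cal F}}A(\gamma),
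$$

and $\sum A(\gamma)\ge(N-1)/16a$. The pair $(\sigma^\circ,{\cal F})$ determines $\sigma$. The probability of this case is thus at most

$$
e^{-\beta J(N-1)/32a}\prod_{\gamma\cap W\ne\emptyset}\big(1+e^{-\beta JA(\gamma)/2}\big)\le2e^{-\beta J(N-1)/32a}.
$$

In the remaining case, the larger cube contains a flipped site with $|u|\ge4\theta$. By Eq. (14), this probability, averaged over the $V$ positions of $W$, is at most $CR^3ae^{-\beta Ja}$.

At most $7R^3$ moves touch a given cube. Therefore

$$
\Gamma\le7R^3\Big[2e^{-\beta J(N-1)/32a}+CR^3a\,e^{-\beta Ja}\Big].
$$

Because $R^6a\le e^{\beta J}$ and $a$ is large, this proves Eq. (5).

### D. The configurational entropy

It remains to prove Eq. (6). Fix $M$ large enough that Eq. (10) is below $2e_0$.

Two columns with different labels disagree on at least half of their core sites, and the cores fill more than half of the volume. Two mosaics are therefore macroscopically distinct if their labels differ in at least half of the columns. With $k=V/8D^3$ columns, at most $2^k5^{k/2}$ lists of labels lie within this distance of a given list. A greedy choice thus yields at least $(3/\sqrt5)^k$ macroscopically distinct mosaics. This is the lower bound.

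For the upper bound, any configuration with ${\cal H}\le2e_0V$ has $P\le3V/h_*$. Divide the lattice into blocks with sides between $b$ and $2b$. By the discrete isoperimetric inequality, the number of minority spins in a block is at most $Cb$ times the number of broken bonds inside it. Choose $b$ as a small fixed fraction of $h_*$, so that the total number of minority spins is below $V/20$. Two configurations with the same majority sign in every block then differ on fewer than $V/8$ sites. There are at most $2^{V/b^3}$ patterns of majority signs, which proves the upper bound.

Varying $M$ also gives information near the bottom of the landscape. For $0<\delta\le1$ and $Q\le cJ\delta^6$, the states with energy below $(1+\delta)e_0V$ have $S_c\ge c\,\delta^3V/l_m^3$. Thus an extensive entropy persists down to any fixed relative distance from the ground state, once the frustration is weak enough. This agrees with Stillinger's argument that defects prevent the entropy of local minima from vanishing at a finite excess energy [18].

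## V. Conclusions

The Coulomb frustrated Ising ferromagnet has an extensive configurational entropy at positive temperature, of the order $V/l_m^3$ predicted in Refs. [2,3]. The states constructed here differ in the orientation and phase of their stripe domains. Their escape rates are exponentially small in a pinning length that can reach a fixed fraction of the stripe period.

The two interactions have different roles. The exchange pins the facets, as it would without frustration. The Coulomb term selects $l_m$, and thereby brings an extensive family of pinned mosaics close to the ground state energy. Its long range is the main threat to their stability. Neutral columns and the screening estimate (14) remove that threat.

Several questions remain open. Our $\Gamma$ is a nucleation rate, and we do not follow the growth of a region that has escaped. We have not shown that a quench selects these states, or that they dominate a supercooled liquid. Our results therefore neither confirm nor refute the criterion $\xi/l_m\simeq2$ of Ref. [3] for the correlation length $\xi$ at the onset of glassiness. Finally, the proof needs the lattice, and the corresponding theorem for the symmetric continuum model would require a different source of barriers.

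## Appendix A: Geometry of the posts

All lengths in this appendix are counted in cells.

Before the posts are inserted, every cell is anchored along at least two axes, except on the edges of plates and boxes. This holds because skins and shells are five cells thick, and distinct plates are at least ten cells apart. A cell in the interior of an edge is anchored along that edge. A corner cell is not anchored at all.

Distinct posts do not touch, even at a corner. Parallel posts of the same body that cross the same wall are at least two cells apart, as are the first, middle and last cells of a brick. Perpendicular posts of one body could meet only beside an edge parallel to its normal. But all posts on such an edge, including its ends, have the same direction. Posts of different plates are separated by the intervening stripe. Posts of a plate and of a box are at least five cells apart, and unshared posts of different boxes are separated by the skins.

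We can now check (P1).

- A cell in a post is anchored along the post, since both ends of the post meet cells of its own sign.
- A cell outside the posts loses at most one anchored axis. Two post cells adjacent to it along different axes would touch each other, and could not belong to the same straight post.
- No post passes through an edge cell, so interior edge cells remain anchored along their edge.
- Every selected cell, in particular every corner, is now anchored along its post.

For (P2), take 30 consecutive cells along axis $j$. They cross at least five complete bricks. At most four consecutive bricks have a $j$-coordinate belonging to a shell or skin. Choose a brick whose $j$-coordinate lies in the range of a core, and consider the second of the five cells crossed in it.

The plane through this cell perpendicular to $j$ contains no post. Posts along $j$ lie outside the core range of that coordinate, and the other posts occupy first, middle or last positions in a brick. The cell is therefore anchored transversely, unless it lies on an edge parallel to $j$. In that case the next cell is the middle cell of the brick. It carries a post and is anchored transversely.

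## Appendix B: Analysis of the smoothed potential

The operator $K$ averages over a random displacement $Y$ whose components are independent two-sided geometric variables. Its kernel satisfies

$$
K(y)\le CR^{-3}e^{-c|y|/R},\qquad K(y+r)\le e^{3|r|/R}K(y). \tag{B1}
$$

It also obeys the Poincaré inequality ${\rm Var}\,f(Y)\le CR^2\,{\mathbb E}|\nabla f(Y)|^2$. This follows from Hardy's inequality in one dimension and the product structure.

Each cube of side $R$ contains at most $N$ flipped sites. Summing the product kernels over such cubes gives, with $\nu=CN/R^3$,

$$
K|\rho|\le\nu,\qquad e^{t\Delta}|\rho|\le CN\max\{(1+t)^{-3/2},R^{-3}\}. \tag{B2}
$$

**Proof of (S1).** We use the identity

$$
1-K=-R^2K\Delta+\sum_{i<j}(1-K_i)(1-K_j)K_k+(1-K_1)(1-K_2)(1-K_3),
$$

where $k$ is the remaining axis. Applied to $u$, the first term is at most $2QR^2\nu$, because $-\Delta u=Q\rho-L^{-2}u$ and $L^{-2}G$ is an averaging operator.

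Each other term contains $(1-K_i)(1-K_j)=R^4\Delta_i\Delta_jK_iK_j$. Insert the heat kernel representation of $G$. By Eq. (B2), the times $t\le R^2$ contribute at most $CQN$. For later times we use $\|\Delta_je^{t\Delta/3}\|\le C/t$ on bounded functions, and obtain at most

$$
CQ\nu R^4\int_{R^2}^\infty t^{-2}dt\le CQN .
$$

Thus $|u-Ku|\le CQN$, and likewise $|u-K\bar u|\le CQN$.

The bounds $0<G(x)\le C/(1+|x|)$ and (B1) show that changing $27N$ spins changes $u$ by at most $CQN$, and $\bar u$ by at most $CQN/R$. We have $QN\le Cc_1^3J/a$, so all the terms $CQN$ are below $\theta/10$ when $c_1$ is small. Also, $\alpha QN/R\le C\beta Ja/R\le\eta$, which bounds the changes of $\Phi$ and $\Psi$. The last assertion of (S1) follows from Eq. (B1).

**Proof of (S2).** For a given site $x$, let $U=w(x+Y)$ and $U'=w(x'+Y)$. Let $m={\mathbb E}U$ and $\tilde m={\mathbb E}U^{-1}$, and define

$$
d_x^2={\mathbb E}\big[(U-m)^2+(U'-m)^2+(U^{-1}-\tilde m)^2+(U'^{-1}-\tilde m)^2\big].
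$$

Call $x$ *regular* if $d_x^2\le\eta^2\Phi_x$ and $\Phi_x>e^{2\alpha\theta}$.

We apply the Poincaré inequality at $x$, and the Cauchy-Schwarz inequality along the path of length $4D$ from $x+Y$ to $x'+Y$. Summing with the weight $|\rho_x|$, and using $K|\rho|\le\nu$ and Eq. (15), gives

$$
\sum_x|\rho_x|d_x^2\le C\nu(R^2+D^2){\cal E}\le C\nu(R^2+D^2)\,\alpha Q\,I .
$$

The prefactor is small. Since $a\le Cc_1h/M^2$,

$$
\nu(R^2+D^2)\alpha Q\le C\beta J\Big(\frac{a^4}{h^3R}+\frac{a^4M^2}{hR^3}\Big)\le\frac{C\beta Ja}{R}\le C\eta^3 .
$$

Sites with $d_x^2>\eta^2\Phi_x$ therefore contribute at most $C\eta I$ to $\sum|\rho|\Phi$. Sites with $\Phi_x\le e^{2\alpha\theta}$ contribute at most $2Ve^{2\alpha\theta}$.

**Proof of (S3).** Let $x$ be regular with $\Psi_x\ge0$, and write $\Phi=\Phi_x$. Note that $\Phi\ge\eta^{-2}$. We have ${\mathbb E}U^2=\Phi+\Psi_x\ge\Phi$, so $m^2\ge(1-\eta^2)\Phi$. By Chebyshev's inequality, each of the events $U<m/2$ and $U'<m/2$ has probability at most $5\eta^2$.

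With probability at least $3/4$ we also have $|U^{-1}-\tilde m|\le2\eta\sqrt\Phi$. On the intersection of this event with $U\ge m/2$, we find

$$
\tilde m\le2/m+2\eta\sqrt\Phi\le3\eta\sqrt\Phi .
$$

Hence ${\mathbb E}U^{-2}$ and ${\mathbb E}U'^{-2}$ are at most $16\eta^2\Phi$. The root mean squares of $U$ and $U'$ differ by at most $2\eta\sqrt\Phi$. These estimates give the stated values of $\Psi_x$, $\Psi_{x'}$ and $\Phi_{x'}$.

Finally, let $y$ lie within distance $N$ of $x$ or $x'$. By Eq. (B1), shifting the center to $y$ at most doubles any probability. The event $w(y+Y)<m/2$ thus has probability $q\le10\eta^2$, and ${\mathbb E}\,w(y+Y)^{-2}\le\Phi$. Applying Jensen's inequality on this event gives

$$
\alpha(K\bar u)_y=2\,{\mathbb E}\ln w(y+Y)\ge2(1-q)\ln\frac m2-q\ln\frac\Phi q\ge(1-2q)\ln\Phi-5\ge\frac32\alpha\theta .
$$

Together with (S1), this yields $u_y\ge1.3\,\theta$. For $\Psi_x<0$ we interchange $w$ and $w^{-1}$.

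## References

1. V. J. Emery and S. A. Kivelson, Physica C **209**, 597 (1993).
2. J. Schmalian and P. G. Wolynes, Phys. Rev. Lett. **85**, 836 (2000).
3. H. Westfahl Jr., J. Schmalian and P. G. Wolynes, Phys. Rev. B **64**, 174203 (2001); cond-mat/0102285.
4. S. Wu, J. Schmalian, G. Kotliar and P. G. Wolynes, cond-mat/0305404.
5. M. Grousson, V. Krakoviack, G. Tarjus and P. Viot, cond-mat/0204633.
6. M. Grousson, G. Tarjus and P. Viot, cond-mat/0111305.
7. P. L. Geissler and D. R. Reichman, cond-mat/0304254.
8. A. Mauri and M. I. Katsnelson, arXiv:2311.09124.
9. D. Reggiani, arXiv:2610.08485.
10. O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).
11. D. Capocaccia, M. Cassandro and E. Olivieri, Commun. Math. Phys. **39**, 185 (1974).
12. J. D. Shore, M. Holzer and J. P. Sethna, Phys. Rev. B **46**, 11376 (1992).
13. V. Spirin, P. L. Krapivsky and S. Redner, cond-mat/0105037.
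14. J. Olejarz, P. L. Krapivsky and S. Redner, arXiv:1101.0762.
15. C. Yin, F. M. Surace and A. Lucas, arXiv:2408.05261.
16. D. C. Brydges, Commun. Math. Phys. **58**, 313 (1978).
17. S. Chatterjee, Probab. Theory Relat. Fields **138**, 305 (2007).
18. F. H. Stillinger, J. Chem. Phys. **88**, 7818 (1988).
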